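# The Kesten–Papanicolaou theorem with finite variance and no mixing rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be a centred stationary random vector field and let $v\neq0$. We prove that the flow of $\dot x=v+\epsilon F(x)$, on the time scale $\epsilon^{-2}$, converges to a Brownian flow under two assumptions: a local $C^{1+\gamma}$ norm of $F$ has a finite second moment, and the strong mixing coefficient of $F$ tends to zero, however slowly. In this generality the mean velocity has to be renormalised. We give a necessary and sufficient condition for the classical, unrenormalised theorem. It holds for every incompressible field in our class, and whenever $\int_1^\infty\alpha(u)\,du/u<\infty$. Examples show that this integral condition and the moment exponent $2$ are optimal.

## 1. Results

Let $F:\mathbb R^d\to\mathbb R^d$ be a centred, strictly stationary random field. Fix $v\neq 0$ and consider
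$$\dot x=v+\epsilon F(x).\tag{1.1}$$
Write $\mathbb B_R$ for the closed ball of radius $R$ about $0$, and put $\mathcal G_\Lambda=\sigma(F(x):x\in\Lambda)$. We use the same mixing coefficient as Bailleul and Catellier [BC]:
$$\alpha(u)=\sup\big\{|\mathbb P(A\cap A')-\mathbb P(A)\mathbb P(A')|:\ A\in\mathcal G_\Lambda,\ A'\in\mathcal G_{\Lambda'},\ \operatorname{dist}(\Lambda,\Lambda')\ge u\big\}.$$

### Previous results

Kesten and Papanicolaou [KP] proved, under quantitative mixing assumptions, that $x_{t/\epsilon^2}-tv/\epsilon^2$ converges to a Brownian motion with drift. Limit theorems for flows under mixing rates are developed in [Ku, Ch. 5].

The best flow-level statement for (1.1) that I know is the main theorem of [BC]. It gives locally uniform convergence in law to a Brownian flow, provided that $F\in C^3_b$ and
$$\mathbb E\|F\|_{C^3(\mathbb B_1)}^{2a_0}<\infty,\qquad \int_0^\infty\alpha(u)^{\kappa_0}du<\infty,\qquad 0<\kappa_0<\frac1{\max(3,d)}-\frac1{a_0}.$$

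Related rough path limit theorems use dynamical structure [KM, CFKMZ], Markov or regenerative structure [DOP, Or], or a mixing rate [FK]; see [EFO] for an overview. In these results the drift correction is finite. In our setting it may diverge.

### New results

Our only assumption is that, for some integer $m\ge0$ and some $\gamma\in(0,1)$,
$$\mathbb E\|F\|^2_{C^{m+1+\gamma}(\mathbb B_1)}<\infty\qquad\text{and}\qquad \lim_{u\to\infty}\alpha(u)=0.\tag{H$_m$}$$
Define the Cesàro means of the Kubo integrals,
$$B(\tau,w)=\int_0^\tau\Big(1-\frac u\tau\Big)\mathbb E[DF(uw)F(0)]\,du,$$
$$Q_\tau(x,w)=\int_{-\tau}^\tau\Big(1-\frac{|u|}\tau\Big)\mathbb E[F(x+uw)\otimes F(0)]\,du.$$
A *frame* is a deterministic family $w_\epsilon\to v$. Given a frame, put $b_\epsilon=\epsilon^{-2}(w_\epsilon-v)$. Then $y_t=x_{t/\epsilon^2}-tw_\epsilon/\epsilon^2$ solves
$$\dot y_t=f_t(y_t)-b_\epsilon,\qquad f_t(y)=\epsilon^{-1}F(y+tw_\epsilon/\epsilon^2).\tag{1.2}$$
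Let $\varphi^\epsilon_{st}$ be the flow of (1.2) from time $s$ to time $t$, defined up to explosion. Let $S_T=\{(s,t):0\le s\le t\le T\}$. We say that *the flows converge* if, for all $R$ and $T$, the map $\varphi^\epsilon$ is defined on $S_T\times\mathbb B_R$ with probability tending to one and converges in law in $C(S_T;C^m(\mathbb B_R))$.

**Theorem 1.** *Assume* (H$_m$).

(a) *The limit $Q(x)=\lim_{\tau\to\infty}Q_\tau(x,v)$ exists. There is a centred Brownian vector field $V$ with $\mathbb E[V(x,t)\otimes V(y,s)]=(s\wedge t)Q(x-y)$. For each $c\in\mathbb R^d$, the Itô equation $dy=V(y,dt)+c\,dt$ generates a flow $\varphi^c$ of $C^{m+1}$ diffeomorphisms.*

(b) *If a frame satisfies*
$$B(\epsilon^{-2},w_\epsilon)-b_\epsilon\longrightarrow c,\tag{1.3}$$
*then the flows converge to $\varphi^c$.*

(c) *There is always a frame that solves, for all small $\epsilon$,*
$$w_\epsilon=v+\epsilon^2B(\epsilon^{-2},w_\epsilon).$$
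*It satisfies (1.3) with $c=0$, and $|w_\epsilon-v|=o(\epsilon^2\log(1/\epsilon))$.*

The classical theorem concerns the frame $w_\epsilon=v$. Let $X_\epsilon=x_{\epsilon^{-2}}-\epsilon^{-2}v$, where $x$ solves (1.1) with $x_0=0$.

**Theorem 2.** *Assume* (H$_m$). *The following are equivalent.*

1. *$B(\tau,v)$ has a limit $c$ as $\tau\to\infty$.*
2. *The flows converge in the frame $w_\epsilon=v$.*
3. *$X_\epsilon$ converges in law.*

*The limit flow is then $\varphi^c$. These conditions hold if $\int_1^\infty\alpha(u)\,du/u<\infty$. They also hold, with $c=0$, if $\operatorname{div}F=0$.*

**Theorem 3 (sharpness).**

(a) *Let $d\ge2$ and $v=e_1$. Let $a:[0,\infty)\to(0,1]$ decrease to $0$, with $\int_1^\infty a(u)\,du/u=\infty$. There is a smooth centred stationary Gaussian field with $\alpha(u)\le a(u)$ for $u\ge4$, for which $|X_\epsilon|\to\infty$ in probability.*

(b) *For every $d$ there is a smooth centred stationary field with finite range of dependence, whose local $C^k$ norms have all moments of order less than $2$, and for which the flows converge in no frame.*

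The hypotheses of [BC] imply (H$_1$) and $\int\alpha<\infty$. By Lemma 4 below, $Q$ and $c$ are then the usual absolutely convergent Kubo integrals. So Theorem 2 contains the theorem of [BC] and upgrades it to $C^1$ convergence.

| | [BC] | This paper |
|---|---|---|
| Regularity | $C^3_b$ | $C^{1+\gamma}_{\rm loc}$, any $\gamma>0$ |
| Moments | more than $\max(6,2d)$ | $2$ (optimal) |
| Mixing, classical frame | faster than $u^{-\max(3,d)}$ | $\int^\infty\alpha(u)\,du/u<\infty$ (optimal for $d\ge2$) |
| Mixing, incompressible $F$ | the same | no rate |
| Mixing, renormalised frame | not treated | no rate |

The endpoint $\gamma=0$ is not treated. The proof uses the fact that $\alpha$ is a supremum over arbitrary sets, as it is in [BC].

### Method

The main step is Proposition 7, a rough path estimate that needs only second moments and no mixing rate. It combines Bradley's comparison of mixing coefficients [B2] and a Rosenthal inequality [UP] with a truncation that depends on the time scale, in the spirit of Ossiander's chaining [Os].

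At regularity $C^{1+\gamma}$ the rough path continuity theorem is unavailable. We replace it by an a priori bound and path-by-path uniqueness for the limit, two ideas due to Davie [Da]. Divergent counterterms for other rough equations appear in [BCF].

## 2. Consequences of mixing

Throughout, (H$_m$) is in force and $\|\cdot\|_p$ is the $L^p(\Omega)$ norm. The first lemma is Bradley's [B2]; we include the short proof.

**Lemma 4.** *If $\operatorname{dist}(\Lambda,\Lambda')\ge u$, $X\in L^2(\mathcal G_\Lambda)$ and $Y\in L^2(\mathcal G_{\Lambda'})$, then $|\operatorname{Corr}(X,Y)|\le2\pi\alpha(u)$.*

*Proof.* We may assume that $X$ and $Y$ depend on finitely many values of $F$, are centred with variance one, and have correlation $r\ge0$. Take $n$ translates $(X_i,Y_i)$ of the pair. As their mutual distances tend to infinity, they converge jointly in law to independent copies, since $\alpha\to0$.

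We can therefore choose the translations, for each $n$, so that $n^{-1/2}(\sum X_i,\sum Y_i)$ converges in law to a pair $(G,G')$ of jointly Gaussian standard variables with correlation $r$. We can also ensure that the two sums depend on sets at distance at least $u$. Hence
$$\alpha(u)\ge\mathbb P(G>0,G'>0)-\tfrac14=\frac{\arcsin r}{2\pi}\ge\frac r{2\pi}.\qquad\square$$

We use the following inequality of Utev and Peligrad [UP, Theorem 2.1]. Let $Z_1,\dots,Z_n$ be centred real random variables. Suppose that the maximal correlation between $\sigma(Z_i:i\in S)$ and $\sigma(Z_i:i\in S')$ is at most $1/2$ whenever $\operatorname{dist}(S,S')\ge q$. Then, for $p\ge2$,
$$\Big\|\max_{j\le n}\Big|\sum_{i\le j}Z_i\Big|\Big\|_p\le C_{p,q}\Big[\Big(\sum_i\mathbb E|Z_i|^2\Big)^{1/2}+\Big(\sum_i\mathbb E|Z_i|^p\Big)^{1/p}\Big].\tag{2.1}$$

Put $U=\{w:|w-v|\le|v|/2\}$. Let $w\in U$, and let $J_i$ be consecutive intervals of length at least $1/2$. Suppose that $Z_i$ depends only on $F$ in the tube $\mathbb B_R+J_iw$. By Lemma 4, (2.1) applies with $q$ depending only on $R,v,\alpha$. We record two consequences.

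**Integrals.** Let $g_u$ be a jointly measurable centred process, with $g_u$ depending only on $F$ in $\mathbb B_R+uw$. If $\Theta\subset\mathbb R$ meets at most $n$ of the intervals $[j,j+1)$, then
$$\Big\|\int_\Theta g_u\,du\Big\|_p\le C\sqrt n\,\sup_{u\in\Theta}\|g_u\|_p.\tag{2.2}$$

**Hölder norms.** Let $l\ge0$ be an integer, $0<b'<b<1$, and $p>\max(2,d/(b-b'))$. For centred random functions $Z_i$ depending on such tubes, (2.1) holds with the $C^{l+b'}(\mathbb B_R)$ norm on the left and the $C^{l+b}(\mathbb B_R)$ norm on the right.

To see this, apply (2.1) to $\partial Z_i(x)$ and to $(\partial Z_i(x)-\partial Z_i(y))/|x-y|^b$, for each derivative $\partial$ of order at most $l$. Then apply Kolmogorov's continuity criterion to the process $x\mapsto(\sum_{i\le j}\partial Z_i(x))_{j\le n}$, with the maximum norm on its values. The constant in that criterion does not depend on the target space.

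**Lemma 5.** *For each $x$, $Q_\tau(x,w)$ converges as $\tau\to\infty$, uniformly in $w\in U$. Consequently $Q_\tau(x,w)\to Q(x)$ as $\tau\to\infty$ and $w\to v$.*

*Proof.* By polarisation it suffices to treat
$$\sigma^2(\tau,w)=\tau^{-1}\Big\|\int_0^\tau g(uw)\,du\Big\|_2^2,\qquad g(y)=F_i(x+y)\pm F_j(y).$$
This quantity is continuous in $w$, and is bounded for $\tau\ge1$ by (2.2).

Fix a large $L$. Place $n=\lfloor\tau/(L+\sqrt L)\rfloor$ blocks of length $L$ in $[0,\tau]$, separated by gaps of length $\sqrt L$. Let $Z_1,\dots,Z_n$ be the integrals over the blocks, and write $Z_S=\sum_{i\in S}Z_i$. Averaging over all subsets $S$, as in [B1], gives
$$\mathbb E\Big(\sum_iZ_i\Big)^2-\sum_i\mathbb EZ_i^2=4\cdot2^{-n}\sum_S\mathbb E[Z_SZ_{S^c}].$$
By Lemma 4 and (2.2), the right side has modulus at most $C\tau\alpha_L$, where $\alpha_L=\alpha(|v|\sqrt L/2-2|x|)$. The integral over the rest of $[0,\tau]$ has $L^2$ norm at most $C(n\sqrt L+L)^{1/2}$. Therefore
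$$\limsup_{\tau\to\infty}\sup_{w\in U}|\sigma^2(\tau,w)-\sigma^2(L,w)|\le C(\alpha_L+L^{-1/4}).$$
Letting $L\to\infty$ proves the uniform Cauchy property. $\square$

**Lemma 6.** *Put $\eta(\tau)=\alpha(|v|\sqrt\tau/4)+\tau^{-1/4}$.*

(a) *For $\tau\ge1$, $0<s\le1$ and $w\in U$, we have $|B(s\tau,w)-B(\tau,w)|\le C\eta(\tau)/s$.*

(b) *We have $\sup_{w\in U}|B(\tau,w)|=o(\log\tau)$. If $\int_1^\infty\alpha(u)\,du/u<\infty$, then $B(\tau,v)$ converges.*

(c) *For each $L$, $\sup_{|w-v|\le L/\tau}|B(\tau,w)-B(\tau,v)|\to0$ as $\tau\to\infty$.*

*Proof.* (a) Put $\Psi(t)=tB(t,w)=\mathbb E\int_0^t\int_0^uDF(uw)F(rw)\,dr\,du$. By stationarity,
$$\Psi(s+t)-\Psi(s)-\Psi(t)=\mathbb E\Big[\int_0^tDF(uw)\,du\int_{-s}^0F(uw)\,du\Big].\tag{2.3}$$
Let $s,t\le\tau$. Both integrands are centred. By (2.2), the part $u\le\sqrt\tau$ of the first integral contributes at most $C\tau^{3/4}$. Lemma 4 and (2.2) apply to the remaining part. So (2.3) has modulus at most $C\tau\eta(\tau)$.

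On $[0,1]$, the bounded function $\lambda(s)=\Psi(s\tau)/\tau-sB(\tau,w)$ is therefore additive up to an error $\delta=C\eta(\tau)$, and $\lambda(1)=0$. Let $M=\sup|\lambda|$. For $s\le1/2$ we have $|\lambda(s)|\le(M+\delta)/2$. For $s>1/2$ we have $|\lambda(s)|\le|\lambda(1-s)|+\delta$. Hence $M\le3\delta$, which is (a).

(b) Sum (a) over dyadic scales. We have $\eta(2^j)\to0$. Under the integral condition, $\sum_j\eta(2^j)<\infty$ because $\alpha$ is monotone.

(c) If $|u||w-v|\le1$, then $F(uw)-F(uv)$ and $DF(uw)-DF(uv)$ are centred, depend only on $F$ in $\mathbb B_2+uv$, and have $L^2$ norm at most $C(|u||w-v|)^\gamma$.

Put $h(\sigma)=B(\sigma,w)-B(\sigma,v)$. By (2.3) with $s=t=\sigma$, and by (2.2),
$$|h(2\sigma)-h(\sigma)|\le C(\sigma|w-v|)^\gamma\qquad\text{for }1\le\sigma\le|w-v|^{-1}.$$
Also $|h(\sigma)|\le C|w-v|^\gamma$ for $\sigma\le2$. Fix $s\le\min(1,1/L)$. Summing over dyadic scales gives $|h(s\tau)|\le C(sL)^\gamma$ for large $\tau$. By (a),
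$$|h(\tau)|\le C(sL)^\gamma+C\eta(\tau)/s.$$
Let $\tau\to\infty$ and then $s\to0$. $\square$

**Proof of Theorem 1(c).** By Lemma 6(b), for small $\epsilon$ the continuous map $w\mapsto v+\epsilon^2B(\epsilon^{-2},w)$ sends $U$ into itself. Brouwer's theorem gives a fixed point, and Lemma 6(b) gives the stated bound. $\square$

## 3. The main estimate

Fix a frame satisfying (1.3). By Lemma 6(a), replacing $(F,\epsilon,c)$ with $(\sqrt TF,\epsilon/\sqrt T,Tc)$ preserves (1.3). We may therefore take $T=1$. Set
$$\beta=\gamma/2,\qquad\beta'=3\gamma/4,\qquad\frac1{2+\beta}<\theta<\frac12,\qquad\kappa=(2+\beta)\theta.$$
Then $1<\kappa<1+\gamma/2$.

Fix $R$ and write $|\cdot|_a$ for the norm of $C^{m+a}(\mathbb B_R)$. In this section constants may depend on $R$ and $p$, but not on small $\epsilon$ or on the dyadic level.

For a time-dependent vector field $g$, put
$$\mathbb A_{st}(g)=\int_s^t\int_s^uDg_u\,g_r\,dr\,du.$$
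Chen's relation reads
$$\mathbb A_{st}(g)=\mathbb A_{su}(g)+\mathbb A_{ut}(g)+\Big(\int_u^tDg\Big)\Big(\int_s^ug\Big).\tag{3.1}$$
Let $\ell=\int_s^t|g-g'|_{1+\beta'}$ and $M=\sup_{[s',t']\subset[s,t]}|\int_{s'}^{t'}g'|_{1+\beta'}$. Expanding, and integrating $g'$ first in the two mixed terms, gives
$$|\mathbb A_{st}(g)-\mathbb A_{st}(g')|_{\beta'}\le C\ell(\ell+M).\tag{3.2}$$

With $f$ as in (1.2), define the renormalised driver
$$V^\epsilon_{st}=\int_s^tf_u\,du,\qquad W^\epsilon_{st}=\mathbb A_{st}(f)-(t-s)b_\epsilon.$$
Subtracting the linear term does not change Chen's relation. We measure regularity with a random clock:
$$N_t=\epsilon|f_t|_{1+\gamma},\qquad\nu=\mathbb EN_0^2,\qquad\omega_\epsilon(s,t)=\int_s^t(1+\nu+N_u^2)\,du.$$
The law of $N_t$ depends on neither $t$ nor $\epsilon$, and $\nu<\infty$. Let $\mathcal P_k$ be the partition of $[0,1]$ into intervals of length $2^{-k}$. A subscript $I=[s,t]$ stands for $st$.

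**Proposition 7.**

(i) *$\sup_{t\le1}|\omega_\epsilon(0,t)-(1+2\nu)t|\to0$ in probability.*

(ii) *There is a tight family of random variables $\Gamma_\epsilon$ such that, whenever $\omega_\epsilon(s,t)\le1$,*
$$|V^\epsilon_{st}|_{1+\beta}\le\Gamma_\epsilon\,\omega_\epsilon(s,t)^\theta,\qquad|W^\epsilon_{st}|_\beta\le\Gamma_\epsilon\,\omega_\epsilon(s,t)^{2\theta}.$$

(iii) *For dyadic $s<t$,*
$$\lim_{k\to\infty}\limsup_{\epsilon\to0}\ \mathbb E\Big|\sum_{I\in\mathcal P_k,\ I\subset[s,t]}W^\epsilon_I-(t-s)c\Big|_\beta=0.$$

*Proof.* For (i), split $N_u^2$ into $N_u^2\wedge M$ and a remainder. By (2.2), the centred integral of the first part is $O(M\epsilon)$ in $L^2$. The remainder is small in $L^1$ for large $M$. This proves convergence for each $t$, and monotonicity makes it uniform.

For (ii) and (iii), fix $p>4d/\gamma$ with $1/p<1/2-\theta$. Define $K$ by $2^{-K}\le\epsilon^2<2^{1-K}$. For $k\le K$, the intervals of $\mathcal P_k$ have length at least $1/2$ after rescaling by $\epsilon^{-2}$. So (2.1) and its Hölder version apply to centred functionals of $f$ on $I\times\mathbb B_R$, indexed by $I\in\mathcal P_k$.

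**Step 1: truncation at each scale.** Put $a_k=2^{-k/2}$ and
$$f^k_t=f_t\mathbf 1_{\{\epsilon N_t\le a_k\}}-\mathbb E\big[f_t\mathbf 1_{\{\epsilon N_t\le a_k\}}\big],\qquad N^{(k)}_t=N_t\mathbf 1_{\{\epsilon N_t>a_k\}}.$$
Since $f_t$ is centred,
$$|f^k_t|_{1+\gamma}\le\min\big(2a_k\epsilon^{-2},\ \epsilon^{-1}(N_t+\mathbb EN_0)\big),\tag{3.3}$$
$$|f_t-f^k_t|_{1+\gamma}\le\epsilon^{-1}\big(N^{(k)}_t+\mathbb EN^{(k)}_0\big)\le a_k^{-1}(N_t^2+\nu).\tag{3.4}$$
For $I\in\mathcal P_k$ with $k\le K$, set
$$M_I=\sup_{[s,t]\subset I}\Big|\int_s^tf^k\Big|_{1+\beta'},\qquad L_I=\int_I|f^k-f^{k+1}|_{1+\gamma}.$$
We claim that
$$\|M_I\|_{2p}+\|L_I\|_{2p}\le Ca_k.\tag{3.5}$$

The interval $I$ contains $2^{K-k}$ intervals $J\in\mathcal P_K$. By (3.3), each variable $\int_J(|f^k|_{1+\gamma}+|f^{k+1}|_{1+\gamma})$ is at most $4a_k$ and has second moment at most $C2^{-K}$. Their second moments therefore sum to at most $Ca_k^2$, and their moments of order $2p$ sum to at most $Ca_k^{2p}$.

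The Hölder version of (2.1) now bounds $M_I$, the two incomplete intervals costing at most $4a_k$. The scalar version bounds $L_I-\mathbb EL_I$. Finally, (3.4) gives $\mathbb EL_I\le C2^{-k}/a_k=Ca_k$. This proves (3.5).

**Step 2: fluctuations of the iterated integral.** For $I\in\mathcal P_k$, put $A_I=\mathbb A_I(f^k)$. If $k<K$, let $I^-$ and $I^+$ be the halves of $I$, and put
$$\Delta_I=A_I-A_{I^-}-A_{I^+},\qquad Y_I=(L_I+M_{I^-}+M_{I^+})^2.$$
Replace $f^k$ by $f^{k+1}$ using (3.2), and then apply (3.1). This gives $|\Delta_I|_{\beta'}\le CY_I$. For $k=K$, put $\Delta_I=A_I$; then $|\Delta_I|_{\beta'}\le C2^{-K}$ by (3.3). In both cases,
$$\big\||\Delta_I|_{\beta'}\big\|_p\le C2^{-k}.\tag{3.6}$$

Now $A_I$ is the sum of $\Delta_J$ over all dyadic $J\subset I$ of levels $k,\dots,K$. Each $\Delta_J$ depends only on $f$ on $J\times\mathbb B_R$. Apply the Hölder version of (2.1) to $\Delta_J-\mathbb E\Delta_J$, one level at a time. For $s<t$ in $2^{-k}\mathbb Z\cap[0,1]$, we obtain
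$$\Big\|\Big|\sum_{I\in\mathcal P_k,\ I\subset[s,t]}(A_I-\mathbb EA_I)\Big|_\beta\Big\|_p\le C\sum_{j=k}^K\big(2^j(t-s)\big)^{1/2}2^{-j}\le C\big(2^{-k}(t-s)\big)^{1/2}.\tag{3.7}$$

**Step 3: the means.** By stationarity, the function $\mu_k=2^k\mathbb EA_I$ is the same for all $I\in\mathcal P_k$. Since $\mu_k-\mu_{k+1}=2^k\mathbb E\Delta_I$, (3.6) gives
$$|\mu_k-\mu_{k+1}|_\beta\le C\qquad(k<K).\tag{3.8}$$

Fix $k$ and let $\epsilon\to0$. The first inequality in (3.4), together with (2.2), gives
$$\Big\|\int_0^1|f-f^k|_{1+\gamma}\Big\|_2\le2a_k^{-1}\|N_0^{(k)}\|_2^2+C\|N_0^{(k)}\|_2\longrightarrow0.$$
By (3.2) and (3.5), it follows that
$$\mathbb E|\mathbb A_I(f)-A_I|_\beta\longrightarrow0\qquad(I\in\mathcal P_k).\tag{3.9}$$
On the other hand, stationarity, Lemma 6(a) and (1.3) give
$$2^k\,\mathbb E\mathbb A_I(f)=B(2^{-k}\epsilon^{-2},w_\epsilon)=b_\epsilon+c+o(1).$$
Hence $|\mu_k-b_\epsilon-c|_\beta\to0$ for fixed $k$. Together with (3.7) and (3.9), this proves (iii).

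The case $k=0$ and (3.8) give $|\mu_k-b_\epsilon|_\beta\le C(1+k)$ for all $k\le K$. Combining this with (3.7),
$$\big\||A_I-2^{-k}b_\epsilon|_\beta\big\|_p\le C(1+k)2^{-k}\qquad(I\in\mathcal P_k,\ k\le K).\tag{3.10}$$

**Step 4: maxima.** Let $W^k_{st}=\mathbb A_{st}(f^k)-(t-s)b_\epsilon$, and put
$$M_k=\max_{I\in\mathcal P_k}M_I,\qquad H_k=\max_{[a,a']\in\mathcal P_k}\ \sup_{t\in[a,a']}|W^k_{at}|_\beta.$$
By Lemma 6(b) and (1.3), $|b_\epsilon|\le C(1+K)$. Thus $H_K\le C(1+K)2^{-K}$.

For $k<K$, replace $f^k$ by $f^{k+1}$ using (3.2). If $t$ lies in the right half of $[a,a']$, also split at the midpoint using (3.1). This yields
$$H_k\le H_{k+1}+\max_{J\in\mathcal P_{k+1}}|A_J-2^{-k-1}b_\epsilon|_\beta+C\max_{I\in\mathcal P_k}Y_I.$$
A maximum of $2^k$ variables costs a factor $2^{k/p}$ in $L^p$. So (3.5) and (3.10) give
$$\|M_k\|_p\le C2^{-k/2+k/p},\qquad\|H_k\|_p\le C(1+k)2^{-k+k/p}.$$
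By the choice of $p$, the variable
$$G_\epsilon=1+\sum_{k\le K}\big(2^{k\theta}M_k+2^{2k\theta}H_k\big)$$
is bounded in $L^p$, uniformly in $\epsilon$.

**Step 5: removing the truncation.** Write $\omega=\omega_\epsilon(s,t)$. Suppose first that $2^{-k-1}<\omega\le2^{-k}$ with $0\le k\le K$. Then $t-s\le2^{-k}$, so $[s,t]$ is covered by at most two adjacent intervals of $\mathcal P_k$. Moreover, (3.4) gives the pathwise bound
$$\int_s^t|f-f^k|_{1+\gamma}\le\omega/a_k\le a_k.$$
By (3.1) and (3.2),
$$|V^\epsilon_{st}|_{1+\beta}\le C(M_k+a_k),\qquad|W^\epsilon_{st}|_\beta\le3H_k+C(M_k+a_k)^2.$$
These are the bounds in (ii), with $\Gamma_\epsilon=CG_\epsilon^2$.

If instead $\omega\le2^{-K-1}$, then
$$\int_s^t|f|_{1+\gamma}\le\omega/\epsilon\le\omega^{1/2},\qquad (t-s)|b_\epsilon|\le C(1+K)\omega\le C\omega^{2\theta}.$$
The bounds in (ii) follow directly. $\square$

## 4. Proof of Theorem 1(a) and (b)

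It suffices to show that every sequence $\epsilon_n\to0$ has a subsequence along which the flows converge to $\varphi^c$. Part (a) is proved along the way, since a frame satisfying (1.3) exists by part (c).

### 4.1. The limiting driver

Proposition 7(i) and (ii), Chen's relation and the Arzelà–Ascoli theorem show that $(V^{\epsilon_n},W^{\epsilon_n})$ is tight in $C(S_1;C^{m+1}_{\rm loc}\times C^m_{\rm loc})$. Pass to a subsequence and apply Skorokhod's representation theorem. We may then assume that, almost surely:

- the drivers converge to a limit $(V,W)$;
- for each integer $R$, the variables $\Gamma_{\epsilon_n}$ are bounded;
- for each integer $R$, the clocks converge uniformly to their linear limit.

The driver determines $f_t=\partial_tV^\epsilon_{0t}$, so the flows are also defined on the new probability space and have the same laws. Passing to the limit in (ii), on each ball we have, with a random constant,
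$$|V_{st}|_{1+\beta}\le C(t-s)^\theta,\qquad|W_{st}|_\beta\le C(t-s)^{2\theta}.\tag{4.1}$$

Put $V(x,t)=V_{0t}(x)$ and fix finitely many points $x$. Increments of $V^\epsilon$ at these points over disjoint closed time intervals depend on sets whose mutual distances tend to infinity. Their limits are therefore independent. By continuity, $V$ has independent increments. A continuous process with independent increments has Gaussian increments.

The variables $|V^\epsilon_{st}(x)|^2$ are uniformly integrable. Indeed, split $F$ into the centred version of $F\mathbf 1_{\{|F|\le M\}}$ and a remainder. By (2.2), the contribution of the first part is bounded in $L^4$, and that of the remainder is uniformly small in $L^2$ for large $M$.

Hence $V$ is centred, and by Lemma 5,
$$\mathbb E[V_{st}(x)\otimes V_{st}(y)]=\lim_{\epsilon\to0}\,(t-s)\,Q_{(t-s)/\epsilon^2}(x-y,w_\epsilon)=(t-s)Q(x-y).$$

By (2.2), stationarity and Fatou's lemma, for $j\le m+1$,
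$$\|D^jV_{01}(x)\|_2\le C,\qquad\|D^jV_{01}(x)-D^jV_{01}(y)\|_2\le C|x-y|^\gamma.\tag{4.2}$$
Thus the local characteristics $(Q(x-y),c)$ belong to Kunita's class $B_b^{m+1,\gamma}$. By [Ku, §4.6, in particular Theorem 4.6.5], the equation $dy=V(y,dt)+c\,dt$ generates a flow $\varphi=\varphi^c$ of $C^{m+1}$ diffeomorphisms. Its spatial derivatives are jointly continuous in $(s,t,x)$ and solve the differentiated equations. This proves Theorem 1(a).

Chen's relation, Proposition 7(iii) and Fatou's lemma give, for dyadic $s<t$,
$$W_{st}=(t-s)c+\lim_{k\to\infty}\sum_{[a,a']\in\mathcal P_k,\ [a,a']\subset[s,t]}DV_{aa'}V_{sa}\tag{4.3}$$
in probability in $C^m_{\rm loc}$. These are Itô sums, so
$$W_{st}(x)=(t-s)c+\int_s^tDV(x,du)\,V_{su}(x).\tag{4.4}$$

### 4.2. Reduction to uniform convergence

For a map $g$, let $\mathsf Tg(x,\xi)=(g(x),Dg(x)\xi)$. This operation is linear. It satisfies $\mathsf T(Dg\,g')=D(\mathsf Tg)\,\mathsf Tg'$, and it sends the flow of a vector field to the flow of the lifted field. Locally uniform convergence of $\mathsf T^m\varphi^\epsilon$ is equivalent to $C^m_{\rm loc}$ convergence of $\varphi^\epsilon$.

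Apply $\mathsf T^m$ to all fields and flows, including the constant fields $b_\epsilon$ and $c$, and keep the same notation. The lifted objects have the following properties, which are all we use below.

- The drivers converge locally uniformly, and Proposition 7(ii) and (4.1) hold on every ball with $m=0$.
- Identity (4.4) holds, by lifting (4.3).
- The map $x\mapsto V_{01}(x)\in L^2(\Omega)$ is locally $C^{1+\gamma}$, by (4.2).
- The flow $\varphi$ solves $dy=V(y,dt)+c\,dt$. It is continuous, and locally Lipschitz in $x$ uniformly in $(s,t)$.

### 4.3. Two pathwise lemmas

The next two lemmas adapt arguments of [Da, §§3–4]. For a path $y$ and a driver $(V,W)$, write
$$r_{st}=y_t-y_s-V_{st}(y_s)-W_{st}(y_s).$$

**Lemma 8.** *Let $\omega$ be continuous and additive, with $\omega(s,t)\ge t-s$. Suppose that, whenever $\omega(s,t)\le1$,*
$$\|V^\epsilon_{st}\|_{C^{1+\beta}(\mathbb B_R)}\le\omega(s,t)^\theta,\qquad\|W^\epsilon_{st}\|_{C^\beta(\mathbb B_R)}\le\omega(s,t)^{2\theta}.$$
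*There are $C_0,\delta_0>0$, depending only on $\beta$, $\theta$ and the dimension, with the following property. Every solution of $\dot y=f_t(y)-b_\epsilon$ that stays in $\mathbb B_R$ satisfies, for the driver $(V^\epsilon,W^\epsilon)$,*
$$|r_{st}|\le C_0\,\omega(s,t)^\kappa,\qquad|y_t-y_s|\le3\omega(s,t)^\theta\qquad\text{whenever }\omega(s,t)\le\delta_0.$$

*Proof.* Drop the superscript $\epsilon$. Chen's relation gives
$$r_{st}-r_{su}-r_{ut}=\big[V_{ut}(y_u)-V_{ut}(y_s)-DV_{ut}(y_s)V_{su}(y_s)\big]+\big[W_{ut}(y_u)-W_{ut}(y_s)\big].$$
Suppose that $\omega=\omega(s,t)\le1$ and $|r_{su}|\le\omega^{2\theta}$. Then $|y_u-y_s|\le3\omega^\theta$ and $|y_u-y_s-V_{su}(y_s)|\le2\omega^{2\theta}$. By Taylor's formula, the right side has modulus at most
$$C\big(\omega^\theta\omega^{(1+\beta)\theta}+\omega^{3\theta}+\omega^{2\theta}\omega^{\beta\theta}\big)\le C_1\omega^\kappa,$$
where we take $C_1\ge1$.

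Put $C_0=C_1/(1-2^{1-\kappa})$, and define $\delta_0$ by $C_0\delta_0^{\kappa-2\theta}=1$. Let
$$\Xi(\delta)=\sup_{0<\omega(s,t)\le\delta}\frac{|r_{st}|}{\omega(s,t)^\kappa}.$$
Choose $u$ with $\omega(s,u)=\omega(u,t)$. If $\delta\le\delta_0$ and $\Xi(\delta/2)\le C_0$, the estimate above gives $\Xi(\delta)\le2^{1-\kappa}C_0+C_1=C_0$.

For fixed $\epsilon$, the term $b_\epsilon$ cancels in $r_{st}$, leaving
$$r_{st}=\int_s^t\big(f_u(y_u)-f_u(y_s)\big)\,du-\mathbb A_{st}(f)(y_s)=O\big((t-s)^2\big).$$
Since $\kappa<2$, we have $\Xi(\delta)\to0$ as $\delta\to0$. Induction over the scales $2^{-j}\delta_0$ gives $\Xi(\delta_0)\le C_0$. The bound on $|y_t-y_s|$ follows. $\square$

**Lemma 9.** *Almost surely, the following holds for the limiting driver. If a continuous path $y$ on a compact subinterval of $[0,1]$ satisfies $|r_{st}|\le C(t-s)^\kappa$ for some $C$ and all small $t-s$, then $y_t=\varphi_{st}(y_s)$ for all $s\le t$ in that interval.*

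*Proof.* Put $\rho_{st}(x)=\varphi_{st}(x)-x-V_{st}(x)-W_{st}(x)$. We first show that, almost surely, for every $R$,
$$\max_{[s,t]\in\mathcal P_k}\ \sup_{x\in\mathbb B_R}|\rho_{st}(x)|=O(2^{-k\kappa}).\tag{4.5}$$

Fix $x\in\mathbb B_R$ and $[s,t]\in\mathcal P_k$, and write $h=2^{-k}$. Let $\sigma$ be the first time $u\ge s$ at which $|\varphi_{su}(x)-x|=1$, capped at $t$. Put
$$z_u=\varphi_{s,u\wedge\sigma}(x)-x,\qquad e_u=V_{s,u\wedge\sigma}(x).$$
For every $p\ge2$, the Burkholder–Davis–Gundy inequality gives $\|z_u\|_p\le Ch^{1/2}$, and then $\|z_u-e_u\|_p\le Ch$.

By (4.4), on the event $\{\sigma=t\}$ the remainder $\rho_{st}(x)$ equals
$$\mathcal M=\int_s^\sigma\big[V(x+z_u,du)-V(x,du)-DV(x,du)\,e_u\big].$$
The quadratic variation of this integral is at most $C\int_s^t(|z_u|^{1+\gamma}+|z_u-e_u|)^2du$. Thus $\|\mathcal M\|_p\le Ch^{1+\gamma/2}$, and
$$\mathbb P(|\mathcal M|>h^\kappa)\le C_p\,h^{p(1+\gamma/2-\kappa)}.$$

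Take a union bound over $\mathcal P_k$ and over an $h^{2/\beta}$-net of $\mathbb B_R$. The number of terms is polynomial in $1/h$, so the Borel–Cantelli lemma applies for large $p$. By uniform continuity of $\varphi$, all the stopping times equal $t$ once $k$ is large. This proves (4.5) on the net. The map $x\mapsto\rho_{st}(x)$ is $\beta$-Hölder on $\mathbb B_R$, uniformly in $(s,t)$, so passing to the whole ball costs $O(h^2)$.

Now let $y$ be as in the statement, and let $s<t$ be dyadic. Let $(t_i)$ be the partition of $[s,t]$ of mesh $2^{-k}$. By the flow property,
$$y_t-\varphi_{st}(y_s)=\sum_i\Big[\varphi_{t_{i+1}t}(y_{t_{i+1}})-\varphi_{t_{i+1}t}\big(\varphi_{t_it_{i+1}}(y_{t_i})\big)\Big].$$
In each term, the two arguments differ by $r_{t_it_{i+1}}-\rho_{t_it_{i+1}}(y_{t_i})=O(2^{-k\kappa})$. By the local Lipschitz bound on $\varphi$, the sum is $O(2^{k(1-\kappa)})$, which tends to zero. Continuity extends the identity to all $s\le t$. $\square$

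### 4.4. Conclusion

Fix a realisation for which the almost sure statements above hold, and fix $R_0$. Choose an integer $R$ such that $|\varphi_{st}(x)|<R-1$ on $S_1\times\mathbb B_{R_0}$.

Suppose that $\varphi^{\epsilon_n}$ fails to be eventually defined on this set, or fails to converge uniformly to $\varphi$ there. Then, along a subsequence, there are $\delta\in(0,1)$ and starting data $(s_n,x_n)\in[0,1]\times\mathbb B_{R_0}$ whose solutions $y^n$ reach a first time $t_n\le1$ with
$$|y^n_{t_n}-\varphi_{s_nt_n}(x_n)|=\delta.$$
On $[s_n,t_n]$, the path $y^n$ stays in $\mathbb B_R$.

Apply Lemma 8 with $\omega=\Gamma\omega_{\epsilon_n}$, where $\Gamma$ is large and independent of $n$. Since the clocks converge uniformly, the paths $y^n$, extended as constants outside $[s_n,t_n]$, are equicontinuous. Along a further subsequence, $s_n\to s_*$, $t_n\to t_*$, and $y^n\to y$ uniformly.

The drivers converge uniformly on $\mathbb B_R$, so the remainder bound of Lemma 8 passes to the limit on $[s_*,t_*]$. Lemma 9 gives $y_{t_*}=\varphi_{s_*t_*}(y_{s_*})$. But by construction these two points are at distance $\delta$, a contradiction.

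Hence the lifted flows converge locally uniformly, almost surely. The law of the limit depends only on $Q$ and $c$. This proves Theorem 1. $\square$

## 5. Proofs of Theorems 2 and 3

### Proof of Theorem 2

Theorem 1(b), with $b_\epsilon=0$, shows that 1 implies 2. Clearly 2 implies 3.

For the remaining implication, use the frame of Theorem 1(c). Then
$$X_\epsilon=\varphi^\epsilon_{01}(0)+b_\epsilon,\qquad b_\epsilon=B(\epsilon^{-2},w_\epsilon),\tag{5.1}$$
and $\varphi^\epsilon_{01}(0)$ converges in law. If $X_\epsilon$ also converges in law, then $b_\epsilon$ is bounded. It has a single limit point, since distinct translates of a probability measure are distinct. Lemma 6(c) gives $B(\epsilon^{-2},v)-b_\epsilon\to0$. So 3 implies 1.

The integral condition implies 1 by Lemma 6(b). Finally, by stationarity,
$$\sum_j\mathbb E[\partial_jF_i(x)F_j(0)]=\sum_j\partial_{x_j}\mathbb E[F_i(0)F_j(-x)]=-\mathbb E[F_i(0)\operatorname{div}F(-x)].$$
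Hence $B\equiv0$ when $\operatorname{div}F=0$. $\square$

### Proof of Theorem 3(a)

Put $k(t)=\delta\,a(|t|+3)\,t^{-1}\mathbf 1_{\{|t|\ge1\}}$, where $\delta>0$ will be small. For $r\ge1$ and compactly supported $g$, define
$$\mathcal S_rg(x)=\int_{|t|\ge r}k(t)\big[g(x-te_1-e_2)-g(x-te_1+e_2)\big]\,dt.$$
The Fourier multiplier of $\mathcal S_r$ is the real, even function
$$-4\sin\xi_2\int_r^\infty k(t)\sin(t\xi_1)\,dt.$$
By the second mean value theorem, it is bounded by $C\delta\,a(r+3)$. Choose $\delta$ so that $\|\mathcal S_r\|_{L^2\to L^2}\le a(r+3)/2$ for all $r\ge1$.

Let $G$ be the centred Gaussian process on $L^2(\mathbb R^d)$ with covariance $\langle g,(1+\mathcal S_1)g'\rangle$. Then $\|G(g)\|_2^2\ge\|g\|_{L^2}^2/2$. Let $\psi$ be smooth, radial and radially nonincreasing, positive in the open unit ball and zero outside it. Define
$$F(x)=G\big(\psi(\cdot-x)\big)\,e_2.$$
The spectral density of $F$ is at most $C|\hat\psi|^2$. So $F$ is smooth, and its local $C^j$ norms have all moments.

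*Mixing.* Let $u\ge4$. Let $g$ and $g'$ be finite linear combinations of translates of $\psi$, with centres in two sets at distance at least $u$. Their supports are at distance at least $u-2$, so
$$|\mathbb E[G(g)G(g')]|=|\langle g,\mathcal S_{u-3}g'\rangle|\le a(u)\,\|G(g)\|_2\|G(g')\|_2.$$
For jointly Gaussian families, the maximal correlation equals the supremum of the correlations of linear combinations [KR]. Hence $\alpha(u)\le a(u)$.

*Drift.* The function $P=\psi*\psi$ is radial and radially nonincreasing. It is positive at radius $1$ and vanishes at radius $2$. Therefore $q(s)=-2\partial_2P(se_1+e_2)$ is nonnegative, not identically zero, and supported in $[-2,2]$.

The covariance of $F_2$ is $(1+\mathcal S_1)P$, and $\partial_2P(ue_1)=0$. It follows that
$$\mathbb E[DF(ue_1)F(0)]=(k*q)(u)\,e_2,\qquad(k*q)(u)\ge\delta\Big(\int q\Big)\frac{a(u+5)}{u+2}\quad(u\ge3).$$
Thus $|B(\tau,e_1)|\to\infty$. By Lemma 6(c), the vectors $b_\epsilon$ in (5.1) cannot stay bounded along any sequence $\epsilon\to0$. So (5.1) gives $|X_\epsilon|\to\infty$ in probability. $\square$

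### Proof of Theorem 3(b)

Let $(z_i)$ be a Poisson process of unit intensity. Give it independent symmetric marks $\zeta_i$, with $\mathbb P(\zeta_i>x)=x^{-2}\log x$ for large $x$. Let $\psi$ be smooth, equal to $1$ on $\mathbb B_2$ and supported in $\mathbb B_3$. The field
$$F(x)=\sum_i\zeta_i\,\psi(x-z_i)\,e_1$$
is smooth, centred and stationary. It has finite range of dependence and the stated moments.

Fix any frame. Choose points $p_j$ spaced $10$ apart along the segment $\{uw_\epsilon:0\le u\le\epsilon^{-2}/2\}$. Their number is of order $\epsilon^{-2}$.

Let $E_j$ be the event that $p_j+\mathbb B_4$ contains exactly one Poisson point, that this point lies in $p_j+\mathbb B_1$, and that its mark exceeds $5|v|/\epsilon$. These events are independent, and each has probability at least $c_0\epsilon^2\log(1/\epsilon)$ for some $c_0>0$. So one of them occurs with probability tending to one.

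On $E_j$, the velocity $v+\epsilon F$ is constant on $p_j+\mathbb B_1$ and has norm at least $4|v|$. A particle started at $p_j$ travels distance $1$ in time at most $1/(4|v|)$. Meanwhile the frame moves by at most $1/2$.

Hence, with probability tending to one, there is $(s,t)\in S_1$ with $t-s\le\epsilon^2/(4|v|)$ and $|\varphi^\epsilon_{st}(0)|\ge1/2$. Since $\varphi^\epsilon_{ss}(0)=0$, this rules out tightness in $C(S_1\times\mathbb B_1)$. $\square$
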